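\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf The optimal accuracy of finite-rank inverse scattering in the J-matrix method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The least error with which a potential of rank $N$ in the oscillator basis reproduces an analytic phase shift on a finite energy interval is determined to exponential order, the bound states being prescribed exactly. The rate is $\exp(-4\theta_*\sqrt N)$, where $\theta_*$ is a complete elliptic integral fixed by the singularities of the S-matrix. Tridiagonal potentials that attain this exponent are constructed.
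\end{abstract}

\section{Introduction}

In the J-matrix method \cite{HY,YF} the kinetic energy of a partial wave is kept as an infinite Jacobi matrix in the oscillator basis, while the potential acts only on the first $N$ basis functions. We call $N$ the rank. The S-matrix of such a potential is known in closed form. The inverse problem is to choose the $N\times N$ potential matrix so as to reproduce given scattering data.

In Refs.~\cite{Z1,PC,SM} the eigenvalues of the truncated Hamiltonian are read off from the phase shift, and the highest one is then varied. Zaytsev \cite{Z} removed this fit by deriving discrete Marchenko equations, which give a tridiagonal potential directly. Their kernel is an integral over all momenta, and its convergence requires a Gaussian decay of the phase shift. One therefore keeps the data on an interval $0\le q\le a$ of the dimensionless momentum and modifies them beyond it. The modification is left open in Ref.~\cite{Z}, where it is observed that a poor choice makes the method fail. The bound states are corrected in a separate step.

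These papers assess the accuracy numerically, as does later work on interactions fitted in the oscillator basis \cite{Binder}. We know of no proof that the error can be made to vanish as $N\to\infty$, and of no determination of how small it can be.

Both questions are answered here. Let $\Delta_N$ be the least uniform error of the S-matrix on $[0,a]$ among all potentials of rank $N$ that have exactly the prescribed bound-state energies and normalization constants. For a real-analytic phase shift with the usual threshold behavior we prove that
\begin{equation}\label{main0}
\limsup_{N\to\infty}\frac{\log\Delta_N}{\sqrt N}=-4\theta_*,\qquad
\theta_*=\int_a^{b_*}\sqrt{\frac{b_*^2-t^2}{t^2-a^2}}\,dt .
\end{equation}
Here $b_*$ labels the largest member of an explicit family of domains into which the S-matrix continues with only its bound-state poles. The upper limit is a true limit if the continuation is stopped by an isolated pole or branch point. The optimal exponent is attained by tridiagonal potentials, for every $\ell$ and any finite number of bound states.

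It is known that $N$ oscillator functions act like a box whose radius is about $2\sqrt N$ oscillator lengths \cite{More}, and that a finite range constrains the phase shift through Wigner's causality bound \cite{Wigner,HL}. Equation (\ref{main0}) measures the cost of that constraint. Its form follows the Bernstein--Walsh theorem on polynomial approximation, and our lower bound uses the classical ideas of maximal convergence and overconvergence \cite{Walsh}. Related problems are constrained approximation in Hardy spaces \cite{BL} and approximation by Herglotz functions \cite{Iv}. We also use discretized equilibrium measures \cite{ST}, almost analytic extensions \cite{Dyn}, and multipoint Pad\'e approximation of Markov functions \cite{GL}. The abelian integral of Sec.~3 is familiar from the asymptotics of prolate spheroidal functions \cite{Slepian}.

Sec.~2 collects the J-matrix relations and the estimates we need. In Sec.~3 the theorem is stated and the S-matrix is modified beyond $a$. Sec.~4 turns the modified S-matrix into a tridiagonal potential. The lower bound is proved in Sec.~5. Particular cases are treated in Sec.~6, and Sec.~7 concludes.

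\section{The direct problem}

The angular momentum $\ell$ and the oscillator radius $\rho$ are fixed. We use the momentum $q=k\rho$ and the energy $x=q^2$, in units of $\hbar\omega/2$. The open upper half-plane $q\in\Cp$ corresponds to $x\notin[0,\infty)$. Put
$$r=2\sqrt N,\qquad \alpha=\ell+\tfrac12 .$$
Throughout, $N$ is large. The letters $C,c$ denote positive constants that do not depend on $N$ or on the potential. They may depend on the data, on auxiliary parameters and on the compact set in question. A Herglotz function is a holomorphic map of $\Cp$ into $\Cp$.

The kinetic energy matrix is
$$H^0_{nn}=2n+\alpha+1,\qquad H^0_{n-1,n}=H^0_{n,n-1}=-\beta_n,\qquad \beta_n=\sqrt{n(n+\alpha)} .$$
With $p_n=[n!/\Gamma(n+\alpha+1)]^{1/2}L_n^\alpha$, its sine-like and outgoing solutions \cite{YF} are
\begin{equation}\label{SC}
\cS_n=\sqrt\pi\,q^{\ell+1}e^{-x/2}p_n(x),\qquad
\cC_n^+=\frac{e^{x/2}}{\sqrt\pi\,q^{\ell}}\int_0^\infty\frac{p_n(y)\,y^\alpha e^{-y}}{y-x}\,dy .
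\end{equation}
For $q>0$ we have $\cC_n^-=\overline{\cC_n^+}$ and the Wronskian relation $\beta_n\im(\cC_n^+\cC_{n-1}^-)=q$. The elements of $(H^0-x)^{-1}$ are, for $n\le n'$,
\begin{equation}\label{G0}
G^0_{nn'}=\frac{\cS_n\cC^+_{n'}}{q}
=\int_0^\infty\frac{p_np_{n'}\,y^\alpha e^{-y}}{y-x}\,dy
=-\frac{\delta_{nn'}}{x}+O(x^{-2}).
\end{equation}
The last estimate holds as $x\to\infty$ uniformly up to the cut, as one sees by rotating the path of integration.

Write the Riccati--Hankel function as $e^{iz}z^{-\ell}Q(z)$. Here $Q$ is a polynomial of degree $\ell$, with leading coefficient $(-i)^\ell$ and no zeros in $\im z\ge0$.

\begin{lemma}\label{free}
Let $n=N-1$ or $N$. The functions $q^\ell\cC_n^+$ and $q^{-\ell-1}\cS_n$ are entire and are bounded by $e^{Cr}$ on compact sets. For real $q$, $|q^{-\ell-1}\cS_n|\le r^C$. Uniformly on compact subsets of $\overline{\Cp}$,
\begin{equation}\label{asy}
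q^\ell\cC_n^+=\sqrt{2/r}\;r^{-\ell}e^{iqr}Q(qr)\,(1+o(1)),
\end{equation}
and hence $r^{-C}\le|q^\ell\cC_n^+|\,e^{r\im q}\le r^C$.
\end{lemma}

\begin{proof}
The claims on $\cS_n$ follow from two bounds. The series gives $|L_n^\alpha(x)|\le L_n^\alpha(0)e^{2\sqrt{n|x|}}$, and for $x\ge0$ one has $|L_n^\alpha(x)|\le L_n^\alpha(0)e^{x/2}$ \cite[\S18.14]{DLMF}.

By the Rodrigues formula,
$$\int_0^\infty\frac{L_n^\alpha(y)\,y^\alpha e^{-y}}{y-x}\,dy=\int_0^\infty y^{\alpha-1}e^{-y}(1-x/y)^{-n-1}dy .$$
For $x<0$ insert $(1-x/y)^{-n-1}=\frac1{n!}\int_0^\infty t^ne^{-t+tx/y}dt$. The integral over $y$ is a Macdonald function of order $\alpha$. With $s=2\sqrt t$ we obtain
$$q^\ell\cC_n^+=2^{-\ell}\sqrt{\frac{n!}{\Gamma(n+\alpha+1)}}\;e^{q^2/2}\int_0^\infty e^{iqs}Q(qs)\,\frac{s^{2n+1}e^{-s^2/4}}{2^{2n+1}n!}\,ds .$$
This formula extends to all $q$.

The last factor is a probability density with mode $r+o(1)$, and its logarithm has second derivative at most $-\frac12$. Under it $s-r$ tends to a standard normal variable and has uniformly Gaussian tails. This gives the bound $e^{Cr}$. For $\im q\ge0$, the ratio $Q(qs)/Q(qr)$ is a product of $\ell$ factors $1+O(|s-r|/r)$. So the integral equals $e^{iqr}Q(qr)(e^{-q^2/2}+o(1))$, which is (\ref{asy}).
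\end{proof}

Let $V$ be a real symmetric matrix with $V_{nn'}=0$ unless $n,n'<N$. Let ${\bf h}$ be the upper $N\times N$ block of $H=H^0+V$, and put
$$\frac1{\Phi(x)}=\big[(x-{\bf h})^{-1}\big]_{N-1,N-1},\qquad \cC=\cC^+_{N-1},\qquad m(x)=\beta_N\frac{\cC_N^+}{\cC}.$$
The function $m$ is $\beta_N^2$ times the Weyl function of the part $n\ge N$ of $H^0$. It is a Herglotz function of $x$, holomorphic off $[0,\infty)$ and continuous up to the cut. On the cut $\im m=q/|\cC|^2$, and $|m|\le r^C$ on compact sets. The function $\cC$ has no zeros in $\overline{\Cp}$.

The element $G=[(H-x)^{-1}]_{N-1,N-1}$ and the S-matrix \cite{YF} are given by
\begin{equation}\label{GS}
G=-\frac1{\Phi+m},\qquad
S_N=\frac{\overline\cC}{\cC}\,\frac{\Phi+\overline m}{\Phi+m}\quad(q>0).
\end{equation}
Subtracting the same relation for $V=0$, and writing $G^0=G^0_{N-1,N-1}$, we find
\begin{equation}\label{SG}
S_N-1=\frac{2iq}{\cC^2}\,(G-G^0).
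\end{equation}
This holds throughout $\Cp$.

We shall also use (\ref{GS}) and (\ref{SG}) to attach an S-matrix to other functions $G$ or $\Phi$. For $q>0$ one then has $S_N\,\cC/\overline\cC=1+2iG\im m$, so that
\begin{equation}\label{abs}
1-|S_N|^2=4\im m\,\big(\im G-|G|^2\im m\big)=4\,|G|^2\im m\,\im\Phi .
\end{equation}

Fix distinct numbers $\kappa_\nu>0$ and constants $\cM_\nu>0$ for $\nu=1,\dots,n_b$, where $n_b=0$ is allowed. Put $x_\nu=-\kappa_\nu^2$. Let $\cV_N$ be the set of all the above $V$, tridiagonal or not, with the following two properties:
\begin{itemize}
\item the negative spectrum of $H$ consists of the simple eigenvalues $x_\nu$;
\item the normalized eigenvectors equal $\pm\cM_\nu i^\ell\cC_n^+(i\kappa_\nu)$ for $n\ge N-1$.
\end{itemize}
Then $G$ has the principal parts $\cM_\nu^2|\cC(i\kappa_\nu)|^2/(x_\nu-x)$. By (\ref{SG}) this is equivalent to $S_N$ having in $\Cp$ the principal part
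\begin{equation}\label{Pi}
\Pi(q)=-i(-1)^\ell\sum_\nu\frac{\cM_\nu^2}{q-i\kappa_\nu}.
\end{equation}

\begin{lemma}\label{apriori}
If $V\in\cV_N$, then $S_N-\Pi$ is holomorphic on $\overline{\Cp}$. On compact subsets of $\overline{\Cp}$ it satisfies $|S_N-\Pi|\le r^Ce^{2r\im q}$.
\end{lemma}

\begin{proof}
The function $S_N$ is meromorphic in $q$ and unimodular on $\R$, so it has no real poles. Take $K>1+\max\kappa_\nu$. On the arc $|q|=K$ both $|G|$ and $|G^0|$ are at most $C/|q^2-K^2|$, since they are resolvent elements of self-adjoint operators. By (\ref{SG}) and Lemma~\ref{free}, the function $(S_N-\Pi)e^{2irq}(q^2-K^2)$ is at most $r^C$ on the boundary of the upper half-disc of radius $K$. The maximum principle gives the same bound inside.
\end{proof}

\section{The inverse problem}

\subsection{Statement of the result}

Let the phase shift $\delta(q)$ be odd and real-analytic on $\R$, with $\delta=O(q^{2\ell+1})$ at the origin. This holds, modulo $\pi$, for exponentially decreasing potentials with no zero-energy resonance or bound state \cite{CS}. Put $S=e^{2i\delta}$ and $I=[-a,a]$, and define
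$$\Delta_N=\inf_{V\in\cV_N}\ \max_{0\le q\le a}|S_N(q)-S(q)| .$$
By symmetry the maximum may be taken over $I$. No relation between $\delta$ and the bound-state data is assumed.

For $b>a$ and $q\in\overline{\Cp}$ let
\begin{equation}\label{g}
g_b(q)=\int_b^q\sqrt{\frac{t^2-b^2}{t^2-a^2}}\,dt,\qquad u_b=\im g_b,\qquad D_b=\{q\in\Cp:\ u_b(q)<0\},
\end{equation}
where the root tends to $1$ at infinity. On the real axis $u_b$ is even. It vanishes for $|q|\ge b$, increases on $(a,b)$, and equals $-\theta(b)$ on $I$, where
\begin{equation}\label{theta}
\theta(b)=\int_a^b\sqrt{\frac{b^2-t^2}{t^2-a^2}}\,dt=b\,({\bf K}-{\bf E}).
\end{equation}
Here ${\bf K},{\bf E}$ are the complete elliptic integrals of modulus $(1-a^2/b^2)^{1/2}$.

Since $g_b-q$ is bounded, $u_b-\im q$ is the Poisson integral of the boundary values of $u_b$. Also $\partial u_b/\partial\im q=\re g_b'>0$ in $\Cp$. The following facts result.
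\begin{itemize}
\item $D_b$ is a bounded union of vertical segments standing on $(-b,b)$.
\item $u_b\ge-\theta(b)$, and $\im q-u_b=O(1/|q|)$ at infinity.
\item $u_b$ depends continuously on $b$ in the uniform norm, and decreases strictly with $b$ in $\Cp$. The domains $D_b$ grow with $b$, and shrink to $I$ as $b\downarrow a$.
\item $u_b\ge c\im q$ on any compact subset of $\overline{\Cp}\setminus\overline{D_b}$.
\end{itemize}
Define
$$b_*=\sup\{b>a:\ S-\Pi\text{ continues holomorphically to }D_b\},\qquad\theta_*=\theta(b_*).$$
Then $b_*>a$ and $0<\theta_*\le\infty$. For finite $b_*$ we write $u_*=u_{b_*}$ and $D_*=D_{b_*}$.

\begin{theorem}
{\rm(i)} For every $\theta_0<\theta_*$ and all large $N$ there is a tridiagonal $V\in\cV_N$ such that $|S_N-S|\le e^{-4\theta_0\sqrt N}$ on $[0,a]$.

{\rm(ii)} $\displaystyle\limsup_{N\to\infty}N^{-1/2}\log\Delta_N=-4\theta_*$.

{\rm(iii)} Suppose that $S-\Pi$ has a singular point $p\in\partial D_*\cap\Cp$, and that it continues along every path in a punctured disc about $p$. Then the upper limit in {\rm(ii)} is a limit.
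\end{theorem}

\subsection{Modification of the S-matrix}

Fix $b\in(a,b_*)$, and write $u=u_b$, $g=g_b$, $\theta=\theta(b)$.

We first cut the data off smoothly. Take $b<b'<b''<b_*$, and a smooth, odd, compactly supported function $\delta^\sharp$ that equals $\delta$ on $[-b'',b'']$. Let $A$ be a smooth extension of $e^{2i\delta^\sharp}$ to $\overline{\Cp}$ such that $A=1$ off a compact set and $\bar\partial A$ vanishes to infinite order on $\R$. Such an extension exists by Borel's lemma. Alter $A$ near the points $i\kappa_\nu$ so that $A-\Pi$ becomes smooth.

Let $\chi_0$ be a smooth function on $\overline{\Cp}$ that equals $1$ near $\overline{D_b}$ and is supported in $\overline{D_{b'}}$. Put $S^\sharp=\chi_0S+(1-\chi_0)A$, and average it with $\overline{S^\sharp(-\bar q)}$. The result has these properties:
\begin{itemize}
\item $S^\sharp-\Pi$ is smooth, and $S^\sharp(-\bar q)=\overline{S^\sharp(q)}$.
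\item $S^\sharp=S$ near $\overline{D_b}$, $S^\sharp=e^{2i\delta^\sharp}$ on $\R$, and $S^\sharp=1$ off a compact set.
\item $f=\bar\partial(S^\sharp-\Pi)$ has compact support disjoint from $\overline{D_b}$, and vanishes to infinite order on $\R$.
\end{itemize}
The last property holds because $S-A$ vanishes to infinite order on $(-b'',b'')$.

We also need the holomorphic function
$$F(q)=\exp\Big(\frac2\pi\int_\R\frac{\delta^\sharp(t)\,dt}{t-q}\Big).$$
It has the same symmetry as $S^\sharp$. It satisfies $c\le|F|\le C$ on $\overline{\Cp}$, and $F=|F|\,S^\sharp$ on $\R$. Neither $S^\sharp$ nor $F$ depends on $N$.

The dependence on $N$ enters through the square of a combination of $\cS_0,\dots,\cS_{N-1}$. Let $d(q)$ be the distance from $q$ to the real set $I\cup\{|t|\ge b\}$.

\begin{lemma}\label{window}
There are real numbers $t_j$ and $c_N>0$ such that
$$\Omega(q)=c_N\,q^{2\ell+2}e^{-q^2}\prod_{j=1}^{N-1}(q^2-t_j^2)^2$$
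satisfies $0\le\Omega\le1/r$ on $\R$. On compact sets it satisfies $|\Omega|\le e^{Cr}$ and
\begin{align}
|\Omega(q)|&\ge r^{-C}d(q)^2|q|^{2\ell+2}e^{2ru(q)},&&\im q\ge0,\label{low}\\
\Omega(q)&\le r^Cq^{2\ell+2}e^{2ru(q)},&&q\in\R.\label{up}
\end{align}
\end{lemma}

\begin{proof}
Let $R^2=4(N-1)+a^2-b^2$, so that $R=r+O(1/r)$. Let $X=I\cup\{b\le|t|\le R\}$, and let
$$w(q)=\sqrt{\frac{(q^2-b^2)(q^2-R^2)}{q^2-a^2}}=q-\frac{2(N-1)}q+O(q^{-3})$$
be cut along $X$. On the upper side of $X$ we have $\im w=|w|$. Hence $q-w(q)=\int_X(q-t)^{-1}d\mu(t)$, where $d\mu=|w|\,dt/\pi$ has mass $2(N-1)$. Integration gives
$$W(q):=-\re\int_b^qw\,dt=\int\log|q-t|\,d\mu(t)-\tfrac12\re q^2+\text{const}.$$
On the real axis $W\le0$, and $W\le R^2-q^2/4$ for $|q|\ge2R$. On compact subsets of $\overline{\Cp}$ we have $w=iRg'(q)(1+O(R^{-2}))$, so $W=ru+O(1)$.

Choose $t_j\in X$ with $\mu([0,t_j])=j-\frac12$. With the same constant as above, put $U=e^{\rm const}e^{-q^2/2}\prod_j(q^2-t_j^2)$. The counting function of the points $\pm t_j$ differs from the distribution function of $\mu$ by at most $\frac12$. If $d=\operatorname{dist}(q,X)>0$, the function $t\mapsto\log\max(|q-t|,d)$ has variation at most $2\log((R+|q|)/d)$ on $[-R,R]$. Integration by parts therefore yields
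\begin{equation}\label{disc}
\big|\log|U(q)|-W(q)\big|\le\log\frac{R+|q|}{d}.
\end{equation}

The modulus of $\prod_j(q^2-t_j^2)$ increases with $|\im q|$. Together with (\ref{disc}) this gives $|U|\le e^{Cr}$ on compact sets. It also gives $|U(q)|\le|U(q+iR^{-2})|$ for real $q$. For real $|q|\le2R$ and $0<s\le1$ we have $|w(q+is)|\le CRs^{-1/2}$, whence $W(q+iR^{-2})\le W(q)+C$. It follows that $|U|\le r^Ce^W$ on all of $\R$. Now take $\Omega=r^{-C}q^{2\ell+2}U^2$ with $C$ large.
\end{proof}

For a bounded, compactly supported function $\varphi$ on $\Cp$ let
$$\cK\varphi(q)=\frac1\pi\iint_{\Cp}\frac{\varphi(t)}{q-t}\,d^2t .$$
This function is continuous on $\mathbb C$ and satisfies $\bar\partial\cK\varphi=\varphi$. It is bounded by $C\sup|\varphi|$, where $C$ depends only on the support. The modified S-matrix is
\begin{equation}\label{mod}
\widetilde S=S^\sharp-\Omega\,\big(F+\cK[f/\Omega]\big).
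\end{equation}

By (\ref{low}), for every $j$ we have $|f/\Omega|\le C_jr^C(\im q)^{j-2}e^{-cr\im q}$, where the exponent $C$ does not depend on $j$. Taking $j$ large shows that $\sup|f/\Omega|\to0$, so $\cK[f/\Omega]=o(1)$ uniformly. By construction $\widetilde S-\Pi$ is holomorphic in $\Cp$ and continuous on $\overline{\Cp}$, and $\widetilde S(-\bar q)=\overline{\widetilde S(q)}$.

On the real axis $\widetilde S=S^\sharp[1-\Omega(|F|+o(1))]$. Since $0\le\Omega\le1/r$, it follows that
\begin{equation}\label{pass}
c\,\Omega\le1-|\widetilde S|^2\le C\,\Omega\quad\text{on }\R,\qquad
|\widetilde S-S|\le C\,\Omega\quad\text{on }[-b,b].
\end{equation}
Thus $\widetilde S$ approximates $S$ on $I$ to within $r^Ce^{-2\theta r}$, at the price of some absorption.

\section{A finite-rank realization}

We now prove part (i). We attach a Herglotz function to $\widetilde S$, remove the absorption on the working interval, and then reduce the number of poles to $N-1$.

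\subsection{The Herglotz function}

In accordance with (\ref{SG}) put
$$\widetilde G=G^0+\frac{(\widetilde S-1)\,\cC^2}{2iq},\qquad\widetilde\Phi=-\frac1{\widetilde G}-m .$$
As a function of $x$, $\widetilde G$ is meromorphic off $[0,\infty)$ and real on the negative axis. Its only poles are the $x_\nu$, with the prescribed residues. Because $\widetilde S-1=O(q^{2\ell+1})$, it is continuous up to the cut, including $x=0$. By Lemma~\ref{free}, (\ref{up}) and (\ref{pass}), $|\widetilde G|\le r^C$ on $[0,b^2]$.

For large $|q|$, $\widetilde S-1$ is $\Omega$ times a bounded function. We can write $\Omega=(\sum_{n<N}\xi_n\cS_n)^2$. Then (\ref{G0}) gives, for fixed $N$,
$$\frac{\Omega\,\cC^2}{q}=q\Big(\sum_{n<N}\xi_nG^0_{n,N-1}\Big)^2=O(|q|^{-3}).$$
Hence $\widetilde G=-1/x+O(|x|^{-3/2})$, uniformly up to the cut.

By (\ref{abs}) and (\ref{pass}), $\im\widetilde G\ge|\widetilde G|^2\im m$ on the upper side of the cut. Cauchy's formula now represents $\widetilde G$ as the Stieltjes transform of a probability measure. So $-1/\widetilde G$ is a Herglotz function. Its representing measure has density at least $\pi^{-1}\im m$ on $(0,\infty)$, and therefore dominates the measure of $m$. Consequently $\widetilde\Phi$ is a Herglotz function, with $\widetilde\Phi\sim x$ at infinity.

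Consider its Cayley transform
$$\sigma=\frac{\widetilde\Phi-i}{\widetilde\Phi+i}=\frac{1+(m+i)\widetilde G}{T},\qquad T=1+(m-i)\widetilde G=-\widetilde G\,(\widetilde\Phi+i).$$
We have $|T|\ge|\widetilde G|$ and $|T|\ge1-(1+|m|)|\widetilde G|$, so $|T|\ge1/(2+|m|)$. Thus $\sigma$ is continuous for $\im x\ge0$, unimodular on $(-\infty,0]$, and $r^{-C}\le|T|\le r^C$ on $[0,b^2]$. From (\ref{abs}),
\begin{equation}\label{sig}
1-|\sigma|^2=\frac{|\cC|^2}{q\,|T|^2}\,\big(1-|\widetilde S|^2\big),\qquad q>0 .
\end{equation}

Conversely, $\widetilde G=(1-\sigma)/[(m-i)\sigma-(m+i)]$, and this denominator equals $-2i/T$. Suppose that the Cayley transform $\sigma'$ of another Herglotz function is within $e^{-cr}$ of $\sigma$ at a point of $[0,b^2]$. Then by (\ref{SG}) the corresponding S-matrix $S'$ satisfies at that point
\begin{equation}\label{stab}
|S'-\widetilde S|\le r^C|\sigma'-\sigma| .
\end{equation}

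\subsection{Removal of the absorption}

Fix $\gamma\in(0,\theta/4)$ and put $\varepsilon=e^{-2(\theta-\gamma)r}$. Choose $a<a_1<a_2<a_3<a_4<b$ with
$$u(a_2)\le-\theta+\gamma,\qquad u(a_3)\ge-\theta+3\gamma .$$
Let $J=[a_3^2,a_4^2]$. By (\ref{low}), (\ref{up}), (\ref{pass}) and (\ref{sig}),
\begin{equation}\label{two}
1-|\sigma|^2\le r^Cq\,\varepsilon\ \ \text{on }[0,a_2^2],\qquad
1-|\sigma|^2\ge r^{-C}\varepsilon\,e^{4\gamma r}\ \ \text{on }J .
\end{equation}
Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $1$ for $x\le a_1^2$ and to $0$ for $x\ge a_2^2$. Put $\lambda_0=\chi\log|\sigma|$. This function vanishes for $x\le0$, and $|\lambda_0|\le r^C\varepsilon$.

We need a crude modulus of continuity for $\lambda_0$. Multiply the numerator and denominator of $\sigma$ by $q^\ell\cC$. Both then become holomorphic in a fixed neighborhood of $[0,a_2]$ in the $q$-plane, and are bounded there by $e^{Cr}$. This follows from Lemmas~\ref{free} and \ref{window}, because $F$ and $\cK[f/\Omega]$ continue across that segment. On the segment the denominator is at least $r^{-C}$, so $|d\sigma/dq|\le e^{Cr}$.

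Hence $\lambda_0$ is H\"older continuous of order $\frac12$ in $x$, with constant $e^{Cr}$. Interpolate this with the uniform bound. For a small $s>0$ independent of $N$, the H\"older norm of $\lambda_0$ of order $s$ is then at most $\varepsilon e^{\gamma r}$.

The $2n_b+2$ functions $1$, $1/y$, $(y-x_\nu)^{-1}$, $(y-x_\nu)^{-2}$ are linearly independent on $J$. Fix a dual system of smooth real functions supported in $J$. Add to $\lambda_0$ the combination of these that makes the sum $\lambda$ orthogonal to all $2n_b+2$ functions. The coefficients are $O(\varepsilon e^{\gamma r})$. Put
$$\Lambda(x)=\frac1\pi\int\frac{\lambda(y)\,dy}{y-x},\qquad\sigma_1=\sigma e^{i\Lambda},\qquad\Phi_1=i\,\frac{1+\sigma_1}{1-\sigma_1}.$$
By the Plemelj--Privalov theorem, $\Lambda$ is continuous for $\im x\ge0$, and $|\Lambda|\le C\varepsilon e^{\gamma r}$. The orthogonality relations give
\begin{equation}\label{cond}
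\Lambda(0)=\Lambda(x_\nu)=\Lambda'(x_\nu)=0,\qquad\Lambda=O(x^{-2})\ \text{ at infinity}.
\end{equation}

On $\R$ we have $|\sigma_1|=|\sigma|e^{-\lambda}$. By (\ref{two}) this is at most $1$ everywhere and at most $1-\varepsilon$ on $J$. It equals $1$ on $(-\infty,a_1^2]$. Therefore $\Phi_1$ is a Herglotz function, meromorphic and real on $(-\infty,a_1^2)$. By (\ref{cond}), $\Phi_1\sim x$ at infinity. The bound on $J$ gives $|\sigma_1(i)|\le1-c\varepsilon$, so $|\Phi_1(i)|\le C/\varepsilon$. By (\ref{pass}) and (\ref{stab}), the S-matrix $S^{(1)}$ attached to $\Phi_1$ satisfies
\begin{equation}\label{err}
|S^{(1)}-S|\le r^C\varepsilon\,e^{\gamma r},\qquad0\le q\le a_1 .
\end{equation}

The bound states are unchanged by this step. Indeed, by (\ref{cond}) the functions $\Phi_1$ and $\widetilde\Phi$ agree to first order at each $x_\nu$. To exclude new bound states, consider on $(-\infty,0]$ the continuous function
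$$\Xi=\arg\sigma-\arg\frac{m+i}{m-i}.$$
The zeros of $\widetilde\Phi+m$ are the points where $\Xi\in2\pi\mathbb Z$. The zeros of $\Phi_1+m$ are the points where $\Xi+\Lambda\in2\pi\mathbb Z$. Both $\Xi$ and $\Xi+\Lambda$ increase strictly, since $\widetilde\Phi$, $\Phi_1$ and $m$ are Herglotz functions. By (\ref{cond}) they have the same limits at $-\infty$ and at $0$. So $\Phi_1+m$ has exactly $n_b$ negative zeros, which are the $x_\nu$.

Next we show that the number $n_1$ of poles of $\Phi_1$ in $(-\infty,a_1^2)$ is $O(r)$. There are at most $n_b+2$ in $(-\infty,0]$, since zeros and poles of $\Phi_1+m$ interlace. The positive poles are the points where the unimodular function
$$\frac{\Phi_1+\overline m}{\Phi_1+m}=S^{(1)}\,\frac{\cC}{\overline\cC}$$
equals $1$. It passes through $1$ counterclockwise at each of them. By (\ref{asy}) and (\ref{err}), the net change of its argument over $0<q<a_1$ is $O(r)$. This proves the claim.

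\subsection{The tridiagonal matrix}

In the Nevanlinna representation of $\Phi_1$, substitute $y=1/s$ in the part of the measure carried by $[a_1^2,\infty)$. This gives
\begin{equation}\label{nev}
\Phi_1(x)=x+\text{const}+\sum_{j=1}^{n_1}\frac{w_j}{y_j-x}+x\int\frac{d\tau(s)}{1-xs},\qquad w_j>0,\quad y_j<a_1^2 .
\end{equation}
Here $\tau$ is a positive measure on $(0,a_1^{-2}]$. Its mass is at most $C\im\Phi_1(i)\le C/\varepsilon$. Its support is infinite, because $\im\Phi_1>0$ on $J$.

Let $n_2=N-1-n_1$, so that $n_2\ge N/2$, and let $\omega(s)=\prod_\nu(1-x_\nu s)^2$. Take the $n_2$-point Gauss rule for the measure $\tau/\omega$, and multiply its weights by $\omega$. This gives a positive measure $\tau_N$ with $n_2$ atoms in $(0,a_1^{-2})$. The measures $\tau$ and $\tau_N$ give the same integral to $P/\omega$ for every polynomial $P$ of degree less than $2n_2$. Define $\Phi_N$ by (\ref{nev}) with $\tau_N$ in place of $\tau$.

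The rule is exact for $s^j$ with $j<2n_2-2n_b$. Expanding $(1-xs)^{-1}$ in a geometric series, we find
\begin{equation}\label{gauss}
|\Phi_N-\Phi_1|\le C\varepsilon^{-1}(a/a_1)^{4(n_2-n_b)}\le e^{-cN},\qquad0\le x\le a^2 .
\end{equation}
The rule is also exact for $(1-x_\nu s)^{-1}$ and $(1-x_\nu s)^{-2}$. Hence $\Phi_N$ and $\Phi_1$ agree to first order at each $x_\nu$.

On the negative axis, $\Phi_N+m$ and $\Phi_1+m$ have the same poles and increase between them. Both tend to $-\infty$ as $x\to-\infty$, and they have the same limit as $x\uparrow0$. So they have the same number of negative zeros. It follows that the negative poles of $-1/(\Phi_N+m)$ are exactly the $x_\nu$, with the prescribed residues.

Finally, $\Phi_N$ is a rational Herglotz function with exactly $N-1$ finite poles, and $\Phi_N\sim x$. Therefore
$$\frac1{\Phi_N(x)}=\sum_{j=0}^{N-1}\frac{Z_j^2}{x-E_j},\qquad Z_j\ne0,\qquad\sum_jZ_j^2=1,$$
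with distinct real $E_j$. By the Stieltjes continued fraction, there is a unique $N\times N$ Jacobi matrix ${\bf h}$ with negative off-diagonal entries that has these eigenvalues and last eigenvector components. The recursion for its entries is written out in Ref.~\cite{PC}. Let $V$ be ${\bf h}$ minus the upper block of $H^0$.

An eigenvector of $H$ with negative energy is proportional to $\cC_n^+$ for $n\ge N-1$. The factor is nonzero, since $H$ is a Jacobi matrix. So every negative eigenvalue is a pole of $G$, and $V\in\cV_N$.

The Cayley transform is Lipschitz on $\R$. Hence (\ref{gauss}), (\ref{stab}) and (\ref{pass}) give
$$|S_N-S|\le r^Ce^{-(2\theta(b)-3\gamma)r},\qquad0\le q\le a .$$
Since $b<b_*$ and $\gamma>0$ are arbitrary and $r=2\sqrt N$, part (i) is proved.

\section{The lower bound}

\subsection{Preliminaries}

Part (i) gives the inequality $\le$ in (ii), and settles the case $b_*=\infty$. From now on $b_*$ is finite.

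We shall use the two-constants theorem \cite{Ransford}. If a subharmonic function in a domain is nonpositive, and is at most $-c$ on a boundary part, then it is at most $-c$ times the harmonic measure of that part.

The main step is the next lemma. An arbitrary potential may have narrow resonances just above $a$, so $S_N$ need not be close to $S$ there. Unitarity, however, gives a one-sided bound, and this suffices.

\begin{lemma}\label{maxconv}
Let $a<b<b_*$, and let $S^\sharp$ be as in Sec.~3. Suppose that $V\in\cV_N$ and $|S_N-S|\le e^{-2\theta(b)r}$ on $I$, for $N$ in some infinite sequence. Then, locally uniformly in $\Cp$,
$$|S_N-S^\sharp|\le\exp\big(2ru_b+o(r)\big).$$
\end{lemma}

\begin{proof}
The function $\re g_b$ vanishes on $(a,b)$ and equals a constant $-L<0$ on $(-b,-a)$. Choose $r'\in[r,r+\pi/L)$ with $r'L\in\pi\mathbb Z$. Then $e^{2ir'g_b}$ is positive on both intervals. In an upper half-disc of large radius $K$ consider
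$$Y=(S_N-S^\sharp)\,e^{2ir'g_b}/F .$$
The poles cancel, and $|e^{2ir'g_b}|=e^{-2r'u_b}$. The boundary values satisfy the following bounds.
\begin{itemize}
\item On $I$, $|Y|\le C$ by hypothesis.
\item For real $|q|\ge b$, $|Y|\le C$ because $u_b=0$.
\item For real $a<|q|<b$, $Y$ is a positive multiple of $S_N/S-1$. Hence $\re Y\le0$.
\item On the arc, $|Y|\le r^Ce^{C_0r/K}$ with $C_0$ independent of $K$. This follows from Lemma~\ref{apriori} and $\im q-u_b=O(1/|q|)$.
\end{itemize}

Moreover $\bar\partial Y=-fe^{2ir'g_b}/F$ is bounded uniformly in $N$, because $u_b\ge0$ on the support of $f$. So $Y_0=Y-\cK[\bar\partial Y]$ is holomorphic, and $|Y-Y_0|\le C$. For a suitable $B=r^Ce^{C_0r/K}$, we have $|Y_0|\le B$ on $I$ and $\re Y_0\le B$ on the whole boundary. The latter inequality then holds inside as well.

The harmonic function $\re\,(2B-Y_0)^{-1}$ is thus positive, and it is at least $1/(9B)$ on $I$. Let $\varpi(q)$ be the harmonic measure of $I$ in the half-disc. Then $|2B-Y_0(q)|\le9B/\varpi(q)$. Hence $|Y|\le CB$ on compact subsets of the open half-disc. Since $K$ is arbitrary, the lemma follows.
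\end{proof}

Now suppose that, for some $\eta>0$ and an infinite sequence of $N$, there are $V\in\cV_N$ with
\begin{equation}\label{hyp}
|S_N-S|\le e^{-2(\theta_*+\eta)r}\quad\text{on }I .
\end{equation}
Then Lemma~\ref{maxconv} applies for every $b<b_*$.

Let $\mathcal O\supset D_*$ be any domain in $\Cp$ to which $S-\Pi$ continues. On a compact subset of $\mathcal O$, the difference $S^\sharp-S$ is bounded, and it vanishes where $u_b<0$. So it is at most $Ce^{2ru_b}$. Letting $b\uparrow b_*$, we obtain
\begin{equation}\label{mc}
|S_N-S|\le\exp\big(2ru_*+o(r)\big)\quad\text{locally uniformly in }\mathcal O .
\end{equation}

This estimate can be improved near the origin. In a small half-disc centered at $0$, $|S_N-S|\le e^{Cr}$ by Lemma~\ref{apriori}, while (\ref{hyp}) holds on its diameter. By the two-constants theorem there is a closed disc $B_0\subset D_*$, close to $0$, on which
\begin{equation}\label{gain}
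|S_N-S|\le e^{-(2\theta_*+\eta)r}\le e^{2ru_*-\eta r}.
\end{equation}

\subsection{Proof of parts (ii) and (iii)}

If (ii) fails, then (\ref{hyp}) holds for all large $N$. The differences $S_{N+1}-S_N$ are holomorphic in $\Cp$. Apply Lemma~\ref{maxconv} to $N$ and $N+1$ with the same $S^\sharp$, and let $b\uparrow b_*$. This shows that the subharmonic functions
$$v_N=r^{-1}\log|S_{N+1}-S_N|-2u_*$$
are at most $o(1)$, locally uniformly in $\Cp$. By (\ref{gain}) they are at most $-\eta+o(1)$ on $B_0$. The two-constants theorem then gives $v_N\le-c$ on each compact subset of $\Cp$, with $c>0$ depending on the subset.

Since $\sum_Ne^{-c\sqrt N}$ converges, $S_N-\Pi$ converges locally uniformly in an open set containing $\{q\in\Cp:u_*(q)\le0\}$. By (\ref{mc}) the limit equals $S-\Pi$ in $D_*$. Thus $S-\Pi$ continues across every nonreal point of $\partial D_*$. It is also holomorphic near $\pm b_*$, because $\delta$ is real-analytic.

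For $b$ slightly larger than $b_*$, the domain $D_b$ is covered by that open set and two small rectangles about $\pm b_*$. Cut $D_b$ into three overlapping vertical strips accordingly. The overlaps are connected and meet $D_*$, so the continuations agree on them. Hence $S-\Pi$ continues to $D_b$, contrary to the definition of $b_*$. This proves (ii).

If (iii) fails, then (\ref{hyp}) holds along a subsequence. Since $\nabla u_*\ne0$ in $\Cp$, the boundary $\partial D_*$ is smooth at $p$. Take a small disc $B_p$ about $p$, and two different radii $L_1,L_2$ of it that lie outside $D_*$. The function $S-\Pi$ continues to each slit disc $B_p\setminus L_j$, and (\ref{mc}) holds there.

By (\ref{gain}) and the two-constants theorem in $D_*$, the bound (\ref{mc}) improves by a factor $e^{-cr}$ on a fixed closed disc inside $B_p\cap D_*$. Consider the harmonic measure of this disc in $B_p\setminus L_j$. The map $q\mapsto\sqrt{q-p}$ shows that it is at least $c\sqrt t$ at small distance $t$ from $p$, outside a fixed small angle about $L_j$. At the same points $u_*\le Ct$. The two-constants theorem, applied on an exhaustion of the slit disc, gives at these points
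$$r^{-1}\log|S_N-S|\le Ct-c\sqrt t+o(1).$$

Fix $t$ so small that $Ct<c\sqrt t$. The two arcs obtained for $j=1,2$ cover the circle $|q-p|=t$. So the holomorphic functions $S_N-\Pi$ converge uniformly on this circle, and hence inside it. The limit continues $S-\Pi$ to $p$, a contradiction. The theorem is proved.

\section{Particular cases}

\paragraph{A left-hand cut.}
Suppose that $S-\Pi$ is holomorphic in $\Cp$ off the ray $i[\kappa,\infty)$ and is singular at $i\kappa$. This is the typical situation for a potential with a tail $e^{-2\kappa s}$ at distance $s$ \cite{CS}. Then $b_*$ is the unique root of $u_b(i\kappa)=0$, that is,
\begin{equation}\label{cut}
\theta_*=b_*({\bf K}-{\bf E})=\int_0^\kappa\sqrt{\frac{s^2+b_*^2}{s^2+a^2}}\,ds .
\end{equation}
The integrand exceeds $1$, so $\theta_*>\kappa$. The optimal error $e^{-2\theta_*r}$ is therefore exponentially smaller than the size $e^{-2\kappa r}$ of the tail at the edge of the basis.

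The gain is unbounded for a short energy interval. For fixed $b$ and $z=\kappa/b$, the expansions of (\ref{theta}) and of the integral in (\ref{cut}) give
$$\lim_{a\to0}u_b(i\kappa)=b\Big(\sqrt{1+z^2}+\log\frac z{1+\sqrt{1+z^2}}\Big).$$
The right side changes sign only at the Laplace limit $z_0=0.6627\ldots$. Since $u_b(i\kappa)$ decreases with $b$, it follows that $b_*\to\kappa/z_0$. Using ${\bf K}-{\bf E}=\log(4b/a)-1+o(1)$, we find
$$\theta_*\sim\frac\kappa{z_0}\,\log\frac1a,\qquad a\to0 .$$

\paragraph{Potentials of finite range.}
Let the data come from an integrable local potential of compact support, with no zero-energy resonance or bound state. The two square wells of Ref.~\cite{Z} are of this kind. Then $S-\Pi$ is holomorphic in all of $\Cp$ \cite{CS}, so $b_*=\infty$. Tridiagonal potentials therefore reproduce the bound states exactly, and the S-matrix with an error $o(e^{-c\sqrt N})$ for every $c$.

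If one normalization constant $\cM_\nu$ is changed while $\delta$ is kept, $S-\Pi$ acquires a pole at $i\kappa_\nu$. The exponent then becomes finite, and is given by (\ref{cut}) with $\kappa=\kappa_\nu$.

\paragraph{Continuous phase shifts.}
Let $\delta$ be merely continuous on $[0,a]$, with $\delta(0)=0$. By the Weierstrass theorem it is a uniform limit of functions $q^{2\ell+1}P(q^2)$ with real polynomials $P$. Part (i) applies to each of these. Hence $\Delta_N\to0$ for every such $\delta$ and all bound-state data, and tridiagonal potentials suffice.

\section{Conclusion}

The J-matrix inverse problem on a finite energy interval can be solved to any accuracy by tridiagonal potentials with exactly the prescribed bound states. For analytic data the best exponent is given by (\ref{main0}), and full potential matrices do not improve it.

The phase shift of the potential built in Sec.~4 is defined at all energies. Like that of any finite-rank potential, it has the Gaussian decay needed for the Marchenko kernel of Ref.~\cite{Z}. It thus supplies a modification of the data that is optimal in exponential order: no other choice leads to potentials in $\cV_N$ with a better exponent.

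The theorem concerns exact data and the limit $N\to\infty$ at fixed $\rho$. It does not determine the subexponential factor, and it does not address stability under noise. Zero-energy resonances, inelastic thresholds, the Coulomb interaction, the Laguerre basis and coupled channels are not covered.

\end{document}
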